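\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}

\title{\Large\bf A short proof of $L^p$ Neumann solvability for the Stokes system in convex and related domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}\quad
We give a short proof of the theorem of Miao and Peng on the $L^p$ Neumann problem for the Stokes system in bounded convex domains of $\R^n$. Completing one square yields a $W^{1,2}$ bound for $(|\na u|^2+\phi^2)^{3/2}$, and integrating along vertical lines turns it into a maximal function bound. Neither square functions nor self-improving inequalities are needed. The proof also raises the upper bound for $p$ to $6(n-1)/(n-2)$; for $n=3$ this replaces $16/3$ by $12$.

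\medskip
The same argument covers semi-convex domains and Lipschitz domains whose second fundamental form is locally small in a weak-type norm.
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^n$, $n\ge2$, with outward unit normal $\mathbf n$ and surface measure $\sigma$. We consider the problem
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
-\Delta u+\na\phi=0,\quad \dv u&=0&&\text{in }\Omega,\\
\frac{\pa u}{\pa\nu}:=\frac{\pa u}{\pa\mathbf n}-\phi\,\mathbf n&=g&&\text{on }\pa\Omega,\\
(\na u)^\star,\ \phi^\star&\in L^p(\pa\Omega).
\end{aligned}\right.
\end{equation}
Here $h^\star(z)=\sup_{\Gamma(z)}|h|$, where
\[
\Gamma(z)=\{x\in\Omega:\ |x-z|<C_0\,d(x)\},\qquad d(x)=\operatorname{dist}(x,\pa\Omega),
\]
and the aperture $C_0\ge2$ is large, depending on $\Omega$. The boundary values are limits within $\Gamma(z)$ at almost every $z$.

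\begin{defn}
Problem \eqref{stokes} is \emph{uniquely solvable in $L^p$} if each $g\in L^p(\pa\Omega;\R^n)$ with mean zero has exactly one solution, up to adding a constant to $u$, and
\[
\|(\na u)^\star\|_{L^p(\pa\Omega)}+\|\phi^\star\|_{L^p(\pa\Omega)}\le C(n,p,\Omega)\|g\|_{L^p(\pa\Omega)}.
\]
\end{defn}

For Laplace's equation, the Neumann problem in Lipschitz domains is solvable for $1<p<2+\varepsilon$ by Dahlberg and Kenig \cite{dk}. In convex domains, Kim and Shen \cite{ks} enlarged this range, and Geng and Shen \cite{gs10}, using an idea of Maz'ya \cite{ma}, reached all $1<p<\infty$.

For the Stokes system, the $L^2$ theory is due to Fabes, Kenig and Verchota \cite{fkv}. By their work and that of Mitrea and Wright \cite{mw} (see \cite[Remark 1.2]{gs25}), in any bounded Lipschitz domain \eqref{stokes} is uniquely solvable in $L^p$ for
\begin{equation}\label{low}
1<p\le2\quad(n=2,3),\qquad \frac{2(n-1)}{n+1}-\varepsilon<p\le2\quad(n\ge4),
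\end{equation}
where $\varepsilon=\varepsilon(\Omega)>0$. In convex domains, Geng and Shen \cite{gs25} obtained every $2<p<\infty$ for $n=2$, and $2<p<\frac{2(n-1)}{n-2}+\varepsilon$ for $n\ge3$. Miao and Peng \cite{mp} then proved solvability for
\begin{equation}\label{mp}
2<p<\frac{2(n-1)+\frac{2(n+1)}{n(n-1)}}{n-2},\qquad n\ge3,
\end{equation}
and treated two classes of non-convex domains as well.

Our purpose is to prove the three theorems of \cite{mp} more simply. The range that comes out of the argument contains \eqref{mp}.

\begin{thm}\label{t1}
If $\Omega\subset\R^n$ is a bounded convex domain, then \eqref{stokes} is uniquely solvable in $L^p$ for
\begin{equation}\label{range}
\begin{cases}
1<p<\infty,&n=2,\\[2pt]
1<p<12,&n=3,\\[2pt]
\dfrac{2(n-1)}{n+1}-\varepsilon<p<\dfrac{6(n-1)}{n-2},&n\ge4,
\end{cases}
\end{equation}
with $\varepsilon=\varepsilon(\Omega)>0$ as in \eqref{low}.
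\end{thm}

\begin{rem}
The upper bound in \eqref{mp} tends to $2$ as $n\to\infty$, whereas \eqref{range} contains $[2,6]$ in every dimension. We do not claim that \eqref{range} is optimal.
\end{rem}

We turn to non-convex domains. Call $\Omega$ \emph{semi-convex} with constant $k_0\ge0$ if it is locally the region above the graph of a Lipschitz function $\psi$ for which $\psi+\frac{k_0}2|x'|^2$ is convex.

\begin{thm}\label{t2}
The conclusion of Theorem \ref{t1} holds in every bounded semi-convex domain.
\end{thm}

For the last result, let $X=L^{n-1,\infty}$ if $n\ge3$ and $X=L^{1,\infty}\log L$ if $n=2$; the norms are recalled in Section 2. We write $\pa\Omega\in W^2X$ if the functions whose graphs describe $\pa\Omega$ have second weak derivatives in $X$. Let $L_\Omega$ bound their Lipschitz constants, let $\mathcal B$ be the weak second fundamental form, and put
\[
\Psi(r)=\sup_{y\in\pa\Omega}\|\mathcal B\|_{X(\pa\Omega\cap B_r(y))}.
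\]

\begin{thm}\label{t3}
There is $\delta=\delta(n,L_\Omega)>0$ such that the conclusion of Theorem \ref{t1} holds in every bounded Lipschitz domain with $\pa\Omega\in W^2X$ and $\lim_{r\to0}\Psi(r)<\delta$.
\end{thm}

We now describe the proof and its relation to earlier work. By \eqref{low}, only $p>2$ has to be treated. For a solution of the Stokes system set
\begin{equation}\label{not}
W=(\na u,\phi),\qquad w=|W|,\qquad V^j=\na u^j-\phi e_j,\qquad J=\sum_{j=1}^n(V^j\cdot\na)V^j .
\end{equation}
The $W^{2,2}$ estimate of \cite{gs25} amounts to integrating $\dv J=|\na W|^2$, following Grisvard \cite{gr}; see also Tolksdorf \cite{to}. The idea of inserting a nonlinear weight is that of Miao and Peng. They use $|V|^\alpha$, where $|V|^2=|\na u|^2+n\phi^2$, and need $\alpha<\frac{2(n+1)}{n(n-1)}$. From there they pass through a self-improved reverse H\"older inequality in $\Omega$, pointwise bounds for $\na W$, and the square function estimates used in \cite{gs25}.

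Two observations shorten this route. First, $J$ equals $\frac12\na(w^2)$ up to a single term. With the fixed weight $w^4$ that term fits into a square, and in every dimension
\[
\dv(w^4J)\ge \frac1{n+1}\,w^4|\na W|^2 .
\]
Second, the resulting $W^{1,2}$ bound for $w^3$ already controls the maximal function. Indeed, the usual proof of the trace inequality bounds the supremum of a function along each vertical line, and not only its boundary value.

The rest is standard, and we include it, together with the approximation by smooth boundaries. We split the data as in \cite{ks,gs25} and apply Shen's real-variable lemma \cite{sh}. In the non-convex cases the curvature is absorbed by a trace inequality, a device due to Cianchi and Maz'ya \cite{cm} and used in \cite{accfm,mp}. We quote \eqref{low}, Shen's lemma and some classical facts stated below. No result of \cite{mp} is used.

Section 2 contains the pointwise inequalities and the notation. The local estimate is proved in Section 3 and the theorems in Section 4. The appendix contains a trace inequality, which is not needed for convex domains.

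\section{Preliminaries}

All norms of vectors and tensors are Euclidean. We write $x=(x',x_n)$, and $B_r'$ is the ball of radius $r$ about $0$ in $\R^{n-1}$.

\begin{lem}\label{point}
If $-\Delta u+\na\phi=0$ and $\dv u=0$, then, in the notation \eqref{not},
\[
|J|\le2w|\na W|\qquad\text{and}\qquad \dv(w^4J)\ge\frac1{n+1}\,w^4|\na W|^2.
\]
\end{lem}

\begin{proof}
Let $h=w^2$ and $b_i=\na u^i\cdot\na\phi$, so that $|b|\le w|\na\phi|$. Since $\dv u=0$,
\[
J_i=\sum_{j,l}(\pa_lu^j-\delta_{jl}\phi)(\pa_{il}u^j-\delta_{ij}\pa_l\phi)=\tfrac12\pa_ih-b_i .
\]
This gives the first inequality. From $\Delta u=\na\phi$, $\Delta\phi=0$ and $\dv u=0$ we get
\[
\tfrac12\Delta h=|\na W|^2+\sum_{i,l}\pa_lu^i\,\pa_{il}\phi=|\na W|^2+\dv b .
\]
Hence $\dv J=|\na W|^2=|\na^2u|^2+|\na\phi|^2$, and
\begin{align*}
\dv(h^2J)&=h^2|\na^2u|^2+h^2|\na\phi|^2+h|\na h|^2-2h\,\na h\cdot b\\
&=h^2|\na^2u|^2+h\big(h|\na\phi|^2-|b|^2\big)+h|\na h-b|^2\ \ge\ h^2|\na^2u|^2 .
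\end{align*}
Finally $|\na\phi|^2=|\Delta u|^2\le n|\na^2u|^2$, so $|\na W|^2\le(n+1)|\na^2u|^2$.
\end{proof}

\begin{lem}\label{bdry}
Let $\psi$ be smooth with $\na^2\psi\ge-\kappa I$, where $\kappa=\kappa(x')\ge0$, and let $N(x)=(\na\psi(x'),-1)$. Suppose that $(u,\phi)$ is smooth up to an open piece of the graph of $\psi$, that $\dv u=0$, and that $\pa u/\pa\nu=0$ on this piece. Then $J\cdot N\le n\kappa w^2$ there.
\end{lem}

\begin{proof}
The boundary condition says that $V^j\cdot N=0$ on the graph. So $V^j$ is tangent, and we may differentiate this relation along $V^j$:
\[
\big((V^j\cdot\na)V^j\big)\cdot N=-\sum_{i,l<n}\pa_{il}\psi\,V_i^jV_l^j\le\kappa|V^j|^2 .
\]
Now sum over $j$ and use $\sum_j|V^j|^2=|\na u|^2+n\phi^2\le nw^2$.
\end{proof}

We shall use three classical facts.
\begin{itemize}
\item[(F1)] If $(u,\phi)$ solves the Stokes system in $B_r(x)$, then $w(x)\le C(n)\fint_{B_r(x)}w$. This is the interior estimate for the biharmonic function $W$.
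\item[(F2)] On a bounded Lipschitz domain $Z$, the map $\dv:H_0^1(Z;\R^n)\to\{f\in L^2(Z):\int_Zf=0\}$ has a bounded right inverse \cite[Section III.3]{ga}.
\item[(F3)] An $H^1\times L^2$ solution of the Stokes system that satisfies $\pa u/\pa\nu=0$ in the variational sense on a relatively open $C^\infty$ piece of the boundary is smooth up to that piece \cite{adn,gm}.
\end{itemize}

For $0\le\kappa\in L^1(\R^{n-1})$, let $[\kappa]\in[0,\infty]$ be the best constant in
\[
\int_{\R^{n-1}}\kappa\,v(x',0)^2\,dx'\le[\kappa]\int_{\R^n_+}(|\na v|^2+v^2)\,dx,\qquad v\in H^1(\R^n_+).
\]
This constant is invariant under translations of $\kappa$. Fubini's theorem and a change of variables therefore give
\begin{equation}\label{inv}
[\kappa*\rho]\le[\kappa]\quad\text{if }\rho\ge0,\ \textstyle\int\rho=1;\qquad [r\kappa(r\,\cdot)]\le[\kappa]\quad\text{if }0<r\le1.
\end{equation}

Lastly, let $\omega(s)=s^{(n-2)/(n-1)}$ for $n\ge3$ and $\omega(s)=1/\log(1+1/s)$ for $n=2$. With $f^*$ the decreasing rearrangement of $|f|$ on $E\subset\pa\Omega$, the norm in Theorem \ref{t3} is\footnote{For $n\ge3$ this is the usual norm $\sup_s s^{1/(n-1)}f^{**}(s)$. We read the exponent $n-1$ printed in \cite[Section 2]{mp} as $1/(n-1)$.}
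\[
\|f\|_{X(E)}=\sup_{0<s<\sigma(E)}\frac1{\omega(s)}\int_0^sf^*(t)\,dt .
\]

\section{Local estimates for the nonlinear gradient}

In this section $L\ge1$, and $\psi:\R^{n-1}\to\R$ is $L$-Lipschitz with $|\psi(0)|\le L$. Put
\[
Z_r=B'_r\times(-2Lr,2Lr),\qquad D_r=Z_r\cap\{x_n>\psi(x')\},
\]
and define the vertical maximal function
\[
Rw(x')=\sup\{w(x',t):(x',t)\in D_1\},\qquad x'\in B_1'.
\]
Let $q=\frac{2(n-1)}{n-2}$ if $n\ge3$, and fix any $q\in(2,\infty)$ if $n=2$. Constants $C$ in this section depend only on $n$, $L$ and $q$.

\begin{lem}\label{local}
There is $\theta=\theta(n,L)>0$ with the following property. Assume that $\psi(0)=0$ and that $\na^2\psi\ge-\kappa I$ in $B'_3$ in the sense of distributions, where $[\kappa]\le\theta$. Let $(u,\phi)$ solve the Stokes system in $D_2$, with $w\in L^2(D_2)$ and
\begin{equation}\label{weak}
\int_{D_2}(\na u:\na\varphi-\phi\dv\varphi)\,dx=0\qquad\text{for all }\varphi\in H_0^1(Z_2;\R^n).
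\end{equation}
Then
\begin{equation}\label{vert}
\|Rw\|_{L^{3q}(B_1')}\le C\|w\|_{L^1(D_2)} .
\end{equation}
\end{lem}

We deduce this from an energy inequality, which is proved at the end of the section.

\begin{lem}\label{energy}
There is $\theta=\theta(n,L)>0$ with the following property. Assume that $\psi$ is smooth and $\na^2\psi\ge-\kappa I$ in $B_2'$, where $[\kappa]\le\theta$. Let $(u,\phi)$ solve the Stokes system in $D_2$, be smooth up to the graph of $\psi$ over $B_2'$, and satisfy $\pa u/\pa\nu=0$ there. Then
\[
\int_{D_2}|\na(\eta w^3)|^2\,dx\le C\int_{D_2}(\eta^2+|\na\eta|^2)\,w^6\,dx\qquad\text{for all }\eta\in C_c^\infty(Z_2).
\]
\end{lem}

Note that $w^3$ is of class $C^1$, with $|\na(w^3)|\le3w^2|\na W|$. We also use the shear
\begin{equation}\label{shear}
\tilde f(x',t)=f(x',\psi(x')+t),\qquad t>0.
\end{equation}
It preserves volume, and $|\na\tilde f|\le(1+L)|\na f|$ at corresponding points.

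\begin{proof}[Proof of Lemma \ref{local}]
\emph{Step 1. The estimate \eqref{vert} holds under the hypotheses of Lemma \ref{energy}.}
Let $m=2(q-1)>2$, so that $m=\frac{2n}{n-2}$ if $n\ge3$. Fix an integer $k$ with $\frac2m+\frac6k\le1$. Take $\xi\in C_c^\infty(Z_2)$ with $0\le\xi\le1$ and $\xi=1$ on $Z_1$, and put $f=\xi^kw^3$. All norms in this step are over $D_2$.

Sobolev's inequality for $\tilde f$, which vanishes outside $B_2'\times(0,7L)$, gives $\|f\|_m\le C\|\na f\|_2$. By Lemma \ref{energy} with $\eta=\xi^k$ and H\"older's inequality,
\[
\|\na f\|_2^2\le C\int_{D_2}\xi^{2k-2}w^6=C\int_{D_2}f^{2-2/k}w^{6/k}
\le C\|f\|_m^{2-2/k}\|w\|_1^{6/k}\le C\|\na f\|_2^{2-2/k}\|w\|_1^{6/k}.
\]
Since $\|\na f\|_2$ is finite, it follows that $\|\na f\|_2\le C\|w\|_1^3$. Now $f=w^3$ in $D_1$, and $f$ vanishes near the top of $Z_2$. Therefore
\[
Rw(x')^{3q}\le q\int_{\psi(x')}^{4L}f^{q-1}|\pa_nf|\,dx_n\qquad\text{for }x'\in B_1'.
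\]
Integrating in $x'$, we obtain
\[
\int_{B_1'}(Rw)^{3q}\,dx'\le q\|f\|_m^{q-1}\|\na f\|_2\le C\|w\|_1^{3q}.
\]

\emph{Step 2. Approximation.}
For $0<\tau<\frac14$ let $\rho_\tau\ge0$ be a mollifier supported in $B'_\tau$, and put $\psi_\tau=\psi*\rho_\tau+L\tau$. Then $\psi_\tau$ is smooth and $L$-Lipschitz, $\psi\le\psi_\tau\le\psi+2L\tau$, and $\na^2\psi_\tau\ge-(\kappa*\rho_\tau)I$ in $B_2'$. By \eqref{inv}, $\psi_\tau$ satisfies the hypotheses of Lemma \ref{energy}.

Let $D^\tau=Z_2\cap\{x_n>\psi_\tau\}\subset D_2$. Let $Y$ be the Hilbert space of fields $\varphi\in H^1(D^\tau;\R^n)$ that vanish on $\pa D^\tau\cap\pa Z_2$, with norm $\|\na\varphi\|_{L^2(D^\tau)}$. The following two operators are bounded uniformly in $\tau$.
\begin{itemize}
\item An extension $E:Y\to H_0^1(Z_2;\R^n)$. Extend $\varphi$ by zero for $x_n\ge4L$ and reflect it by $x_n\mapsto2\psi_\tau(x')-x_n$. Then multiply by a function of $x_n$ equal to $1$ for $x_n\ge-2L$ and to $0$ for $x_n\le-3L$. The bound follows from Poincar\'e's inequality on vertical segments.
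\item A right inverse of $\dv:Y\to L^2(D^\tau)$. Extend a given function to $Z_2$ by a constant on $\{x_n<-2L\}$ and by zero elsewhere, so that its mean is zero. Apply (F2) in $Z_2$ and restrict to $D^\tau$.
\end{itemize}
By \eqref{weak}, the functional
\[
\ell(\varphi):=-\int_{D^\tau}(\na u:\na\varphi-\phi\dv\varphi)=\int_{D_2\setminus D^\tau}(\na u:\na E\varphi-\phi\dv E\varphi)
\]
has norm at most $C\|w\|_{L^2(D_2\setminus D^\tau)}$ on $Y$. Let $v\in Y\cap\ker\dv$ represent $\ell$ on $Y\cap\ker\dv$. The functional $\varphi\mapsto\int\na v:\na\varphi-\ell(\varphi)$ vanishes on this kernel. Using the right inverse of $\dv$, we can thus write it as $\int\pi\dv\varphi$ with $\pi\in L^2(D^\tau)$, and
\begin{equation}\label{err}
\|(\na v,\pi)\|_{L^2(D^\tau)}\le C\|w\|_{L^2(D_2\setminus D^\tau)}\longrightarrow0\qquad\text{as }\tau\to0 .
\end{equation}

By construction, $(u+v,\phi+\pi)$ solves the Stokes system in $D^\tau$ and satisfies \eqref{weak} with $D^\tau$ in place of $D_2$. By (F3), Step 1 applies to it. Put $w_\tau=|W+(\na v,\pi)|$. Then \eqref{err} gives $\|w_\tau\|_{L^1(D^\tau)}\to\|w\|_{L^1(D_2)}$, and \eqref{err} with (F1) gives $w_\tau\to w$ at every point of $D_2$. Hence $Rw\le\liminf_{\tau\to0} R_\tau w_\tau$, where $R_\tau$ is formed with $\psi_\tau$. Fatou's lemma yields \eqref{vert}.
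\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Put $f=\eta w^3$, and apply the divergence theorem to $\eta^2w^4J$ in $D_2$. On the graph, $\mathbf n\,d\sigma=N\,dx'$. So Lemmas \ref{point} and \ref{bdry} give
\[
\frac1{n+1}\int_{D_2}\eta^2w^4|\na W|^2\le4\int_{D_2}|\eta||\na\eta|\,w^5|\na W|+n\int_{B_2'}\kappa\,\tilde f(x',0)^2\,dx'.
\]
We use Young's inequality and $|\na f|\le3|\eta|w^2|\na W|+w^3|\na\eta|$, and then the definition of $[\kappa]$ and \eqref{shear}. This gives, with $C_1=C_1(n)$,
\[
\int_{D_2}|\na f|^2\le C_1\int_{D_2}|\na\eta|^2w^6+C_1[\kappa](1+L)^2\int_{D_2}(|\na f|^2+f^2).
\]
The lemma follows with $\theta=1/(2C_1(1+L)^2)$.
\end{proof}

\section{Proof of the main results}

A surface cube is the image of a cube of $\R^{n-1}$ under a graph chart $x'\mapsto(x',\psi(x'))$ of $\pa\Omega$. Its dilates and dyadic subcubes are defined through the chart. We need Shen's real-variable lemma \cite[Theorem 3.2]{sh}, in the $L^2$ form stated in \cite[Theorem 3.2]{gs25}.

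\begin{thm}[Shen]\label{shen}
Let $Q_0$ be a surface cube, $2<p<p_0$, $0<\beta<1$, $F\in L^2(2Q_0)$ and $G\in L^p(2Q_0)$. Write $G_Q=\sup(\fint_{Q'}|G|^2)^{1/2}$, the supremum being over cubes $Q\subset Q'\subset2Q_0$. Suppose that for each dyadic subcube $Q$ of $Q_0$ with $\sigma(Q)\le\beta\sigma(Q_0)$ there are functions $F_Q,H_Q$ such that $|F|\le|F_Q|+|H_Q|$ on $2Q$ and
\[
\Big(\fint_{2Q}|F_Q|^2\Big)^{1/2}\le KG_Q,\qquad
\Big(\fint_{2Q}|H_Q|^{p_0}\Big)^{1/p_0}\le K\Big(\fint_{2Q}|F|^2\Big)^{1/2}+KG_Q .
\]
Then, with $C$ depending only on $p,p_0,\beta,K,n$ and the chart,
\[
\Big(\fint_{Q_0}|F|^p\Big)^{1/p}\le C\Big(\fint_{2Q_0}|F|^2\Big)^{1/2}+C\Big(\fint_{2Q_0}|G|^p\Big)^{1/p}.
\]
\end{thm}

All three theorems follow from the next statement.

\begin{prop}\label{gen}
Suppose that near each boundary point, after a rigid motion, $\Omega$ is the region above the graph of an $L$-Lipschitz function $\psi$, where $L\ge1$, and that $\na^2\psi\ge-\kappa I$ near that point with $[\kappa]\le\theta(n,L)$. Then \eqref{stokes} is uniquely solvable in $L^p$ for $2<p<3q$.
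\end{prop}

\begin{proof}
Constants may now depend on $\Omega$ and $p$. Cover $\pa\Omega$ by finitely many of these charts. As usual, the aperture $C_0$ exceeds $1+L$ for each of them. Write $I(y,r)=\pa\Omega\cap B_r(y)$. In place of $w^\star$ we work with
\[
\M w(z)=\sup_{s>0}s^{-n}\int_{\Omega\cap B_s(z)}w\,dx,\qquad z\in\pa\Omega .
\]

\emph{Step 1. For every solution of the Stokes system in $\Omega$,}
\begin{equation}\label{comp}
w^\star\le C\M w\qquad\text{and}\qquad\|\M w\|_{L^2(\pa\Omega)}\le C\|w^\star\|_{L^2(\pa\Omega)} .
\end{equation}
The first inequality is (F1) in the ball $B_{d(x)}(x)$, for $x\in\Gamma(z)$. For the second, let $x\in\Omega\cap B_s(z)$. The set $I(x,2d(x))\subset I(z,3s)$ has measure at least $c\,d(x)^{n-1}$, and $x\in\Gamma(\zeta)$ for each of its points $\zeta$. Thus
\[
w(x)\le C\int_{I(z,3s)}|x-\zeta|^{1-n}w^\star(\zeta)\,d\sigma(\zeta).
\]
Integrating in $x$ gives $\int_{\Omega\cap B_s(z)}w\le Cs\int_{I(z,3s)}w^\star$. So $\M w$ is bounded by a multiple of the Hardy--Littlewood maximal function of $w^\star$ on $\pa\Omega$, and \eqref{comp} follows.

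\emph{Step 2. There are $A>1$ and $r_0>0$ such that, if $y\in\pa\Omega$, $r<r_0$, $w^\star\in L^2(\pa\Omega)$ and $\pa u/\pa\nu=0$ on $I(y,Ar)$, then}
\begin{equation}\label{rh}
\Big(\fint_{I(y,r)}(\M w)^{3q}\,d\sigma\Big)^{1/(3q)}\le C\inf_{I(y,r)}\M w .
\end{equation}
Choose a chart around $y$, and translate and dilate so that $y=0$ and $r=\frac12$. If $r_0$ is small, the chart describes $\Omega$ in $Z_8$, and by \eqref{inv} its function $\psi$ satisfies the hypotheses of Lemma \ref{local}. If $A\ge10L$, then $\pa u/\pa\nu=0$ on $\pa\Omega\cap Z_2$.

A point $(x',\psi(x')+t)$ of $D_2$ is at distance at least $t/(1+L)$ from $\pa\Omega$, so it lies in $\Gamma(x',\psi(x'))$. Hence $w\in L^2(D_2)$. For $\varphi\in C_c^\infty(Z_2;\R^n)$, integrate $\sum_j\dv(\varphi^jV^j)=\na u:\na\varphi-\phi\dv\varphi$ over $Z_2\cap\{x_n>\psi+t\}$. The boundary term tends to zero as $t\to0$, by dominated convergence with majorant $Cw^\star$. This proves \eqref{weak}, and so \eqref{vert} holds.

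Let $z,\zeta\in I(0,\frac12)$, and extend $Rw$ by zero outside $B_1'$. If $s\le\frac12$, then $\Omega\cap B_s(z)\subset D_1$, and
\[
\int_{\Omega\cap B_s(z)}w\,dx\le2s\int_{|x'-z'|<s}Rw\,dx'.
\]
If $s>\frac12$, then $B_s(z)\subset B_{3s}(\zeta)$. With $M$ the Hardy--Littlewood operator on $\R^{n-1}$, we conclude that
\[
\M w(z)\le C\,M(Rw)(z')+3^n\M w(\zeta).
\]
Moreover $\|Rw\|_{3q}\le C\|w\|_{L^1(D_2)}\le C\M w(\zeta)$ by \eqref{vert}. Since $M$ is bounded on $L^{3q}$, \eqref{rh} follows.

\emph{Step 3. Conclusion.}
Uniqueness in $L^p$ follows from uniqueness in $L^2$. Given $g\in L^p$ with mean zero, let $(u,\phi)$ be the $L^2$ solution. We apply Theorem \ref{shen} with $F=\M w$, $G=|g|$ and $p_0=3q$.

Let $Q$ be a dyadic subcube of $Q_0$, let $y\in Q$, and put $r=2\operatorname{diam}(2Q)$ and $S=I(y,Ar)$. Thus $2Q\subset I(y,r)$. If $\beta$ is small, then $r<r_0$, $\sigma(S)\le\frac12\sigma(\pa\Omega)$, and $S$ lies in a cube $Q'\subset2Q_0$ with $\sigma(Q')\le C\sigma(Q)$. Put
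\[
g_1=g\,\mathbf 1_S-\frac{\mathbf 1_{\pa\Omega\setminus S}}{\sigma(\pa\Omega\setminus S)}\int_Sg\,d\sigma .
\]
Then $g_1$ has mean zero and $\|g_1\|_2^2\le2\int_S|g|^2$. Let $(u_1,\phi_1)$ be the $L^2$ solution with data $g_1$, and let $(u_2,\phi_2)=(u-u_1,\phi-\phi_1)$. Define $w_1,w_2$ as in \eqref{not}, and set $F_Q=\M w_1$ and $H_Q=\M w_2$. Clearly $F\le F_Q+H_Q$ and $H_Q\le F+F_Q$.

By \eqref{comp} and the $L^2$ estimate,
\[
\fint_{2Q}F_Q^2\le\frac C{\sigma(Q)}\int_S|g|^2\le CG_Q^2 .
\]
Since $\pa u_2/\pa\nu=0$ on $S$, \eqref{rh} gives
\[
\Big(\fint_{2Q}H_Q^{3q}\Big)^{1/(3q)}\le C\inf_{2Q}H_Q\le C\Big(\fint_{2Q}F^2\Big)^{1/2}+CG_Q .
\]
So Theorem \ref{shen} applies. Covering $\pa\Omega$ by finitely many cubes $Q_0$, and using \eqref{comp} and the $L^2$ estimate once more, we get
\[
\|w^\star\|_p\le C\|\M w\|_p\le C\big(\|\M w\|_2+\|g\|_p\big)\le C\|g\|_p .\qedhere
\]
\end{proof}

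Recall that $3q=\frac{6(n-1)}{n-2}$ for $n\ge3$, and that $q$ is arbitrarily large for $n=2$. In view of \eqref{low}, it remains to check the hypothesis of Proposition \ref{gen}.

\begin{proof}[Proof of Theorem \ref{t1}]
A bounded convex domain is locally the region above the graph of a convex Lipschitz function. Take $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t3}]
Center a chart at the given boundary point, and let $a>0$ be small. In the semi-convex case take $\kappa=k_0\mathbf 1_{B'_a}$. Lemma \ref{trace} below gives
\[
[\kappa]\le Ck_0\sup_{0<s\le|B_a'|}\frac s{\omega(s)}\longrightarrow0\qquad\text{as }a\to0 .
\]

For Theorem \ref{t3}, let $L=\max\{1,L_\Omega\}$ and $\kappa=|\na^2\psi|\mathbf 1_{B'_a}$. In the basis $(e_i,\pa_i\psi)$ of the tangent space, $\mathcal B$ has the matrix $\pm\na^2\psi/\sqrt{1+|\na\psi|^2}$. Hence $|\na^2\psi|\le C(n,L)|\mathcal B|$. The graph over $B'_a$ lies in $B_{(1+L)a}$, and projection to $\R^{n-1}$ does not increase measure. Lemma \ref{trace} therefore gives
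\[
[\kappa]\le C_2(n,L)\,\Psi\big((1+L)a\big).
\]
With $\delta=\theta(n,L)/C_2(n,L)$, this is less than $\theta(n,L)$ for small $a$.
\end{proof}

\appendix
\section{A trace inequality}

The following known inequality is the half-space form of those in \cite{cm,accfm}. We recall how it follows from the classical embeddings.

\begin{lem}\label{trace}
Let $\kappa\ge0$ vanish outside a subset of $\R^{n-1}$ of measure $s_0\le1$. If $\int_0^s\kappa^*\le K\omega(s)$ for $0<s<s_0$, then $[\kappa]\le C(n)K$.
\end{lem}

\begin{proof}
The trace $v_0$ of $v\in H^1(\R^n_+)$ belongs to $H^{1/2}(\R^{n-1})$, and
\[
\int_0^1v_0^*(s)^2\,\omega'(s)\,ds\le C\|v_0\|_{H^{1/2}}^2\le C\|v\|_{H^1(\R^n_+)}^2 .
\]
For $n\ge3$, the first inequality is the embedding of $H^{1/2}$ in the Lorentz space $L^{2(n-1)/(n-2),2}$ \cite{pe}. For $n=2$ we have $\omega'(s)\approx s^{-1}\log^{-2}(e/s)$ on $(0,1)$, and it is the limiting embedding of Hansson \cite{ha} and Brezis and Wainger \cite{bw}.

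By hypothesis $\int_0^s\kappa^*\le K\int_0^s\omega'$ for all $s>0$, and $(v_0^*)^2$ is nonincreasing. The Hardy--Littlewood inequality and Hardy's lemma \cite[Chapter 2]{bs} now give
\[
\int_{\R^{n-1}}\kappa v_0^2\,dx'\le\int_0^1\kappa^*(v_0^*)^2\,ds\le K\int_0^1(v_0^*)^2\omega'\,ds .\qedhere
\]
\end{proof}

\end{document}
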